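# Sharp rates and dimension thresholds for concurrent extremes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dombry, Ribatet and Stoev proved that, in fixed dimension and under a domain-of-attraction condition, the hitting scenario of an i.i.d. sample converges to that of the limiting max-stable vector. We replace this limit theorem by inequalities valid for all sample sizes, dimensions and distributions with continuous margins, and we prove matching lower bounds. Suppose the copula of the maxima converges at rate $n^{-\alpha}$, $0<\alpha\le1$. Then the hitting scenario converges up to dimension $\alpha\log_3 n$, and the concurrence probability up to dimension $o(\log^2 n)$. Both thresholds are sharp. In fixed dimension we find the exact worst-case error, including its leading constant.

## 1. Introduction

### Setting

Let $n,k\ge2$ and $[k]=\{1,\dots,k\}$. Let $X_1,\dots,X_n$ be i.i.d. vectors in $\mathbb R^k$ with continuous margins and copula $C$, and put $I_j=\arg\max_i X_{ij}$. The *sample hitting scenario* $\Pi_n$ is the partition of $[k]$ according to the values of $I_j$. The *sample concurrence probability* $p_n$ is the probability that $\Pi_n$ has one block. Both depend only on $C$, so we take uniform margins.

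Let $\eta_j=\max_{i\ge1}\zeta_iY_{ij}$ be a simple max-stable vector. Here $(\zeta_i)$ is Poisson with intensity $\zeta^{-2}d\zeta$, and the $Y_i$ are i.i.d. nonnegative vectors with unit means. The copula $G$ of $\eta$ satisfies
$$G(e^{-x})=e^{-\ell(x)},\qquad \ell(x)=\mathbb E\max_j x_jY_{1j}.$$
The *extremal hitting scenario* $\Pi$ partitions $[k]$ according to $\arg\max_i\zeta_iY_{ij}$. The *extremal concurrence probability* $p$ is the probability that $\Pi$ has one block.

Write $\mathrm{TV}_n$ for the total variation distance between the laws of $\Pi_n$ and $\Pi$. Put
$$\delta_m=\sup_u|C(u^{1/m})^m-G(u)|=\sup_u|C(u)^m-G(u)^m|,\qquad \delta_n^*=\max_{1\le m\le n}\frac mn\,\delta_m .$$
Thus $\delta_m$ is the Kolmogorov distance from $G$ to the copula of the maximum of $m$ observations. The domain-of-attraction condition of [DRS] implies $\delta_n\to0$, because pointwise convergence of copulas is uniform. It therefore implies $\delta_n^*\to0$.

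### Previous results

The main theorem of Dombry, Ribatet and Stoev [DRS, Theorem 1] says that $\mathrm{TV}_n\to0$, and hence $p_n\to p$, for a fixed law in the domain of attraction of $\eta$. Earlier related work includes [HH] on $p_n$ and [ST] on occurrence times in smooth models.

Dombry, Falk and Zott [DFZ] extended $p_n\to p$ to a fixed continuous process in a functional domain of attraction. Extensions to records and to domination by a vector with another law appear in [DZ] and [H]. These are qualitative limit theorems.

Quantitative results are known for exactly max-stable data, that is, for $C=G$. In that case $0\le p_n-p\le(1-p)/n$ [DRS, Proposition 3]. Wadsworth [W] expressed the law of $\Pi_n$ through that of $\Pi$ and identified the condition $k=o(\sqrt n)$. Total variation convergence of the maxima themselves is known under differentiability conditions [FPR].

For general $C\ne G$, I know of no earlier rate for $\Pi_n$ or $p_n$ in terms of the distances $\delta_m$, and no result on how fast $k$ may grow.

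### New results

Theorems 1 and 2 assume nothing about $C$ and $G$ beyond the setting above.

**Theorem 1 (hitting scenario).** For all $n,k\ge2$ and all $C,G$,
$$\mathrm{TV}_n\le \frac1n\binom k2+25\,k^3\,3^k\,\delta_n^* .$$
The base $3$ is optimal. For every $k\ge2$ there are $C,G$ with $\delta_m\le18\cdot3^{-k}$ for all $m$ and
$$\mathrm{TV}_n\ge1-5e^{-k/18}-\frac1n\binom k2\quad\text{for all }n.$$

The first inequality contains [DRS, Theorem 1]. The concurrence probability tolerates much higher dimensions.

**Theorem 2 (concurrence probability).** Let $\mathcal E(n,k,L)$ be the supremum of $|p_n-p|$ over all $k$-dimensional pairs $C,G$ with $\delta_n\le e^{-L}$. Put $\Lambda=\min(L,L^2/k)$. There are absolute constants $c_1,c_2,c_3>0$ such that, for $1\le L\le n$,
$$c_1e^{-c_2\Lambda}\le\mathcal E(n,k,L)\le\frac1n+70\,e^{-c_3\Lambda}.$$

**Corollary 3 (thresholds).** Fix $0<\alpha\le1$ and $\varepsilon>0$, and let $k=k(n)$. Take suprema over all $k$-dimensional pairs with $\delta_m\le m^{-\alpha}$ for every $m\ge1$.

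1. If $k\le(\alpha-\varepsilon)\log_3n$, then $\sup\mathrm{TV}_n\to0$. If $k\ge(\alpha+\varepsilon)\log_3n$, then $\sup\mathrm{TV}_n\to1$.
2. We have $\sup|p_n-p|\to0$ if and only if $k=o(\log^2n)$. If $k/\log^2n\to\infty$, then $\sup|p_n-p|\to1$.

In fixed dimension we determine exactly what the single number $\delta_n$ guarantees.

**Theorem 4 (exact constants).** Fix $k\ge2$ and $G$. Let $q$ be the probability that $\Pi$ consists of singletons, and put $\kappa=2^{k-1}-1$.

(a) Allow $C$ to depend on $n$. Suppose $\delta_n\le\delta=e^{-L}$, where $L=L(n)\to\infty$ and $L=o(n)$. Then
$$\mathrm{TV}_n\le\frac1n\binom k2+\Big(\frac{\kappa q}{k!}+o(1)\Big)\delta L^k,\qquad |p_n-p|\le\frac1n+\Big(\frac q{k!}+o(1)\Big)\delta L^k .$$

(b) Suppose $\ell$ is $k$ times continuously differentiable on $(0,\infty)^k$ and $\partial_1\cdots\partial_k\ell$ has no zero there. Then there is a single copula $C$ with $\delta_n\to0$ such that, along a subsequence, $\delta_n\sim n^{-1/2}$ and
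$$\frac{\mathrm{TV}_n}{\delta_n\log^k(1/\delta_n)}\to\frac{\kappa q}{k!},\qquad \frac{|p_n-p|}{\delta_n\log^k(1/\delta_n)}\to\frac q{k!}.$$

Part (b) covers every logistic model $\ell(x)=(\sum_j x_j^{1/\vartheta})^\vartheta$ with $0<\vartheta<1$.

As a by-product, the identity "$p$ equals Kendall's $\tau$" [DRS, Theorem 4] is the case $k=2$ of the following formula.

**Proposition 5.** For a sample of exactly $k$ independent copies of $\eta$,
$$p=\mathbb E\cos\big(2\pi(I_1+\dots+I_k)/k\big).$$

Averaging over disjoint groups gives an unbiased rank estimator of $p$ from $n\ge k$ max-stable observations, with variance at most $1/\lfloor n/k\rfloor$.

The proofs combine a Lindeberg-type interpolation, Wald's tolerance regions [Wa], and the idea of approximate inclusion–exclusion [LN, KLS]. The factor $k^3$ and the numerical constants in Theorems 1 and 2 have not been optimized.

## 2. Tools

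Write $\Pi_n^G$ and $p_n^G$ for the sample quantities when $C=G$. The first lemma is the labelling argument of [DRS, Lemma 2]; see also [W].

**Lemma 1.** If $C=G$, then $(I_j)$ is obtained in law by drawing $\Pi$ and giving its blocks independent uniform labels from $[n]$. Consequently
$$d_{\rm TV}(\Pi_n^G,\Pi)\le\frac1n\binom k2,\qquad 0\le p_n^G-p\le\frac{1-p}n.\tag{1}$$

*Proof.* Give the Poisson points independent uniform labels from $[n]$. The maxima over the $n$ label classes are independent copies of $\eta/n$. For this sample, $I_j$ is the label of the point attaining $\eta_j$. Two given blocks receive the same label with probability $1/n$, which gives (1). ∎

*Proof of Proposition 5.* Let $\omega=\exp(2\pi\sqrt{-1}/k)$. Lemma 1 with $n=k$ gives
$$\mathbb E\,\omega^{I_1+\dots+I_k}=\mathbb E\prod_{b\in\Pi}\frac1k\sum_{i=1}^k\omega^{i|b|}=\mathbb P(k\text{ divides every block size})=p.$$
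Take real parts. ∎

### Interpolation

Put $N=n-1$ and $F_t=(1-t)G+tC$ for $0\le t\le1$. Under $\mathbb E_t$, take $N$ independent observations from $F_t$, with componentwise maximum $M$ and hitting scenario $\sigma$.

For $A\subset[k]$, let $\sigma[A]$ be the partition whose blocks are the nonempty sets among $A^c$ and $b\cap A$, $b\in\sigma$. A subscript $J\subset[k]$ denotes a marginal. Define
$$\Delta_J=n(C_J-G_J)(M_J),\qquad W_J=F_{t,J}(M_J),\qquad Z_J=-n\log W_J.$$

**Lemma 2.** Let $h$ be a $[0,1]$-valued function on partitions. Put
$$c_J(\sigma)=\sum_{A\subset J}(-1)^{|J\setminus A|}h(\sigma[A]).$$
Then $|c_J|\le2^{|J|-1}$ for $J\neq\emptyset$, and
$$\mathbb Eh(\Pi_n)-\mathbb Eh(\Pi_n^G)=\sum_{|J|\ge2}\int_0^1\mathbb E_t[c_J(\sigma)\Delta_J]\,dt.\tag{2}$$

*Proof.* Ties have probability zero under every product of the laws $C$ and $G$. Adding an observation $x$ changes $\sigma$ into $\sigma[A(x)]$, where $A(x)=\{j:x_j\le M_j\}$.

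The expectation of $h$ under $F_t^{\otimes n}$ is a polynomial in $t$. By symmetry its derivative is
$$n\,\mathbb E_t\int h(\sigma[A(x)])\,d(C-G)(x).$$
Möbius inversion gives $h(\sigma[A(x)])=\sum_Jc_J(\sigma)\mathbf 1\{x_J\le M_J\}$. The terms with $|J|\le1$ integrate to zero, which proves (2). The bound on $c_J$ holds because half of its $2^{|J|}$ terms have each sign. ∎

### Bounds on $\Delta_J$

The next lemma is Wald's construction [Wa].

**Lemma 3.** If $1\le j=|J|\le N$, then $W_J$ is stochastically at least the $j$-th largest of $N$ independent uniform variables. Hence, for $z\ge0$,
$$\mathbb E_t[n^2(1-W_J)^2]\le j(j+1),\qquad \mathbb P_t(Z_J\ge z)\le(1+z)^{j-1}e^{-z(1-j/n)}.\tag{3}$$
Moreover, $\mathbb E_te^{Z_J/2}\le3^j$ if $j\le n/4$. The first bound in (3) also holds, trivially, for $j\ge n$.

*Proof.* Take $J=[j]$. Remove the observation with the largest first coordinate, and call that coordinate $y_1$. From the rest, remove the one with the largest second coordinate $y_2$, and continue in this way. Let $R_i=\{x:x_1\le y_1,\dots,x_i\le y_i\}$, with $R_0$ the whole space.

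Given the first $i-1$ steps, the remaining $n-i$ observations are i.i.d. from $F_t$ conditioned on $R_{i-1}$. This conditional law has continuous margins. So the ratios $F_t(R_i)/F_t(R_{i-1})$ are independent $\mathrm{Beta}(n-i,1)$ variables. Their product is $\mathrm{Beta}(n-j,j)$, the law of the stated order statistic. Since $y\le M_J$, we have $W_J\ge F_t(R_j)$.

The first bound in (3) follows from the second moment of the Beta law. With $w=e^{-z/n}$, the second follows from
$$\mathbb P_t(W_J\le w)\le\sum_{i<j}\binom Ni(1-w)^iw^{N-i}\le w^{n-j}\sum_{i<j}\frac{z^i}{i!}.$$
Finally, for $j\le n/4$,
$$\mathbb E_tW_J^{-n/2}\le\prod_{i=1}^j\frac{n-i}{n/2-i}\le3^j.\qquad∎$$

We also need two pointwise bounds. Fix $u\in[0,1]^J$, and put $j=|J|$, $w=F_{t,J}(u)$ and $D=|C_J(u)-G_J(u)|$. Then
$$D\le j(1-w),\tag{4}$$
$$mD\le2\delta_m/w^m\quad\text{if }w>0\text{ and }w^m\ge2\delta_m.\tag{5}$$
For (4), each $u_i\ge w$, so both copula values lie in $[1-j(1-w),1]$. For (5), let $v$ be the smaller copula value. Then $v^m\ge w^m-\delta_m\ge w^m/2$ and $\delta_m\ge mDv^{m}$.

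**Lemma 4.** For $j=|J|\ge2$ and every $t$:

(a) $\mathbb E_t|\Delta_J|\le50j^3\delta_n^*$.

(b) $\mathbb E_t|\Delta_J|\le5\cdot6^j\delta_n^{1/4}$ if $j\le n/4$.

*Proof.* (a) Work at $u=M_J$ and put $V=1-W_J$, which is almost surely positive. If $V>1/2$, take $m=1$, so that $D\le\delta_1$. Otherwise take $m=\min(n,\lfloor1/(2V)\rfloor)$, so that $W_J^m\ge1/2$. In this second case:

- if $\delta_m\le1/4$, then (5) gives $mD\le4\delta_m$;
- if $\delta_m>1/4$, then (4) gives $mD\le j/2\le2j\delta_m$.

In all cases $mD\le2j\delta_m$ and $n/m\le\max(1,4nV)$. Therefore
$$|\Delta_J|\le2j(n/m)^2\delta_n^*\le2j(1+16n^2V^2)\delta_n^*.$$
Apply (3) and the inequality $2j(1+16j(j+1))\le50j^3$.

(b) Put $\rho=2\delta_ne^{Z_J}$. If $\rho\le1$, then (5) gives $|\Delta_J|\le\rho$. In any case (4) gives $|\Delta_J|\le jZ_J$. Since $1+z\le4e^{z/4}$,
$$|\Delta_J|\le j(1+Z_J)\rho^{1/4}\le5j\,\delta_n^{1/4}e^{Z_J/2}.$$
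Apply Lemma 3 and $j\le2^j$. ∎

## 3. Upper bounds in Theorems 1 and 2

### Theorem 1

By Lemmas 2 and 4(a),
$$d_{\rm TV}(\Pi_n,\Pi_n^G)\le\sum_{J\subset[k]}2^{|J|-1}\cdot50k^3\delta_n^*=25k^33^k\delta_n^*.$$
Combine this with (1). ∎

### Theorem 2

We replace exact inclusion–exclusion by a polynomial approximation. For a polynomial $Q$, let $\|Q\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. It does not increase under the reductions $a_j^2=a_j$, which are valid on $\{0,1\}^k$.

The order of the degree in the next lemma is known [BCWZ], and products of Chebyshev polynomials of this kind appear in [S]. We give the proof because we also need the norm bound.

**Lemma 5.** For every integer $r\ge1$, with $d=6\sqrt{kr}$, there is a polynomial $Q$ of degree at most $d$ such that $\|Q\|\le7^d$ and
$$|Q(a)-\mathbf 1\{a=0\}|\le2^{1-r}\qquad(a\in\{0,1\}^k).$$

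*Proof.* If $r>k$, take $Q=\prod_j(1-a_j)$. Otherwise let $T_b$ denote the Chebyshev polynomials, and put
$$s=\sum_j a_j,\qquad b=\lceil\sqrt{kr}\rceil,\qquad b_i=\lceil\sqrt{k/i}\rceil,\qquad g_i=1-\cos\frac{\pi}{2b_i}\le\frac{2i}k .$$
Define
$$Q=\frac{T_b(1+(r-s)/k)}{T_b(1+r/k)}\prod_{i=1}^{r-1}T_{b_i}(1-g_is/i).$$

At $s=0$ we have $Q=1$. At $s=i\in\{1,\dots,r-1\}$, the $i$-th factor of the product vanishes. For $r\le s\le k$, all the arguments that involve $s$ lie in $[-1,1]$, while
$$T_b(1+r/k)\ge\tfrac12\big(1+\sqrt{r/k}\big)^b\ge2^{r-1}.$$
Here we used $1+z\ge2^z$ on $[0,1]$. This proves the approximation.

The degree is at most $b+\sum_{i<r}b_i\le2\sqrt{kr}+4\sqrt{kr}=d$. Each argument is an affine polynomial $z$ in $a$ with $\|z\|\le3$. The recursion $T_{m+1}=2zT_m-T_{m-1}$ gives $\|T_m(z)\|\le7^m$. The denominator is at least $1$, so $\|Q\|\le7^d$. ∎

Now suppose $\delta_n\le\delta=e^{-L}$ with $1\le L\le n$. Since $p_n=n\int C^N dC$,
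$$p_n-p_n^G=n\int(C^N-G^N)\,dC+n\,\mathbb E_0\int\mathbf 1\{x_j>M_j\text{ for all }j\}\,d(C-G)(x).\tag{6}$$

For the first term, use
$$|C^N-G^N|(x)\le\min(\delta^{N/n},x_1^N)\le\delta^{1/4}x_1^{N/2}.$$
Its absolute value is therefore at most $2\delta^{1/4}$.

For the second term, let $r=\lfloor L^2/(40000k)\rfloor$ and first assume $r\ge1$. Then $d\le0.03L$ and $d+1\le n/4$. Put $a_j=\mathbf 1\{x_j\le M_j\}$, and replace the indicator in (6) by $(1-a_1)Q(a)$.

The pointwise error is at most $2^{1-r}(1-a_1)$. Since $n\,\mathbb E_0(1-M_1)=1$, the total error is at most $2^{2-r}$. Each monomial satisfies
$$n\int\prod_{j\in J}a_j\,d(C-G)=\Delta_J.$$
By Lemma 4(b), the polynomial contributes at most
$$2\cdot7^d\cdot5\cdot6^{d+1}\delta^{1/4}=60\cdot42^d\,e^{-L/4}\le60e^{-L/8}.$$

Together with (1), this gives
$$|p_n-p|\le\frac1n+62e^{-L/8}+8\cdot2^{-L^2/(40000k)}.$$
This inequality is trivial when $r=0$. The upper bound follows with $c_3=10^{-5}$. ∎

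## 4. Lower bounds and thresholds

### Shock models

We use Marshall–Olkin shock models. Let $B\subset[k]$ be an exchangeable random set with $\beta=\mathbb P(1\in B)\ge1/2$. Shocks arrive at rate $1/\beta$ and carry independent copies of $B$. Let $E_j$ be the time of the first shock containing $j$.

The vector $(e^{-E_j})_j$ has the extreme-value copula $G$ with spectral vector $\mathbf 1_B/\beta$. Its function $\ell$ is
$$\ell(x)=\int_0^\infty\theta(\{j:x_j>u\})\,du,\qquad\theta(J)=\mathbb P(B\cap J\ne\emptyset)/\beta.$$
The set carried by the first shock, if nonempty, is a block of $\Pi$. In particular, $p=\mathbb P(B=[k])$ when $B$ is never empty.

Let $B'$ be another such random set, and suppose
$$|\mathbb P(B\cap J=\emptyset)-\mathbb P(B'\cap J=\emptyset)|\le\gamma\quad\text{for all }J.$$
Then $|\beta-\beta'|\le\gamma$, and so $|\theta-\theta'|\le6\gamma$.

For $s\ge0$, run the $B$-shocks until time $s$ and the $B'$-shocks afterwards. Each $E_j$ is still standard exponential. Call the resulting copula $C_s$. Thus $C_0$ is the max-stable model of $B'$.

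The exponents $-\log C_s(e^{-x})$ and $\ell(x)$ are both at least $\|x\|_\infty$, and they differ by at most $6\gamma(\|x\|_\infty-s)_+$. Hence, for the pair $C_s,G$,
$$\delta_m\le6\gamma\sup_{y\ge ms}ye^{-y}\le6\gamma e^{-ms/2}\qquad(m\ge1).\tag{7}$$

Coupling the shocks after time $s$ shows that $n$-samples from $C_s$ and $C_0$ are within $4ns$ in total variation. In the three examples below we take $C=C_0$.

### Example A: the lower bound in Theorem 1

Let $B^0$ contain each coordinate independently with probability $2/3$. Let $B$ and $B'$ be $B^0$ conditioned on odd and even size, respectively. For $j=|J|$,
$$\mathbb E[(-1)^{|B^0|};\,B^0\cap J=\emptyset]=3^{-j}(-1/3)^{k-j}=\pm3^{-k}.$$

Each parity therefore has probability at least $4/9$. Each conditional avoidance probability has the form $(3^{-j}\pm3^{-k})/(1\pm3^{-k})$. For $j\ge1$ this is within $\frac32\,3^{-k}$ of $3^{-j}$. Thus $\beta,\beta'\ge1/2$, and we may take $\gamma=3^{1-k}$. By (7), $\delta_m\le18\cdot3^{-k}$.

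By Hoeffding's inequality, in either model the first shock has size at most $k/2$ with probability at most $\frac94e^{-k/18}$. Outside this event, it is the unique block larger than $k/2$, and its parity identifies the model. So the two extremal hitting scenarios are at distance at least $1-5e^{-k/18}$. Applying (1) to the max-stable copula $C_0$ completes the proof of Theorem 1. ∎

### Example B

Put $\mu=\lfloor k/2\rfloor$, and take an integer $0\le d<\mu$. We use the dual polynomial of Bogdanov, Mande, Thaler and Williamson [BMTW]. On $\{\pm1\}^\mu$, let
$$f(z)=\sum_{S\subset[\mu]:\ |S|<(\mu-d)/2}\ \prod_{i\in S}z_i,$$
and let $H$ be the number of terms. Then $\sum_zf(z)^2=2^\mu H$ and $f(\mathbf 1)=H$. Since $\deg f^2<\mu-d$, the function $z_1\cdots z_\mu f(z)^2$ is orthogonal to every polynomial of degree at most $d$.

It follows that the weights $2f(z)^2/(2^\mu H)$ define a probability law on each parity class. Under these two laws, the number $R$ of minus signs has the same moments up to order $d$.

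Let $B$ and $B'$ be the complement of a uniform $R$-element subset of $[k]$, under the odd and even law respectively. These sets are never empty, and $\beta,\beta'\ge1/2$. Their avoidance probabilities are $\mathbb E\binom Rj/\binom kj$. They agree for $j\le d$, and they lie in $[0,2^{-j}]$ because $R\le k/2$. So we may take $\gamma=2^{-d-1}$.

Let $\Sigma_\mu$ be a sum of $\mu$ independent fair signs. By (1),
$$p=0,\qquad p_n\ge\mathbb P(B'=[k])=\frac{2H}{2^\mu}=\mathbb P(|\Sigma_\mu|>d).\tag{8}$$

### Example C

Let $B=[k]$. Let $B'$ equal $[k]$ with probability $1-\gamma$, and otherwise $[k]$ with one uniformly chosen element removed. Then $p=1$, while (1) gives $p_n\le1-\gamma/2$.

### The lower bound in Theorem 2

If $k<60L$, use Example C with $\gamma=e^{-L}/6$. It gives
$$\mathcal E\ge e^{-L}/12\ge e^{-60\Lambda}/12.$$

If $k\ge60L$, use Example B with $d=\lfloor5L\rfloor$. Then $6\gamma\le e^{-L}$, $\mu\ge k/3$ and $d\le\mu/4$. The standard binomial lower bound says that, with absolute constants $c,c'>0$,
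$$\mathbb P(|\Sigma_\mu|>d)\ge c\,e^{-c'd^2/\mu}\qquad(1\le d\le\mu/4).$$
Since $d^2/\mu\le75L^2/k=75\Lambda$, the claim follows from (8). ∎

### Proof of Corollary 3

The positive statements follow from Theorem 1, since $\delta_n^*\le n^{-\alpha}$, and from Theorem 2 with $L=\alpha\log n$.

For the negative statements, replace $C_0$ by $C_s$ with $s=1/(n\log n)$. This changes the law of the sample by $o(1)$. By (7),
$$\delta_m\le12\gamma(n\log n)^\alpha m^{-\alpha}\quad\text{for every }m.$$
So the pair is admissible whenever $12\gamma(n\log n)^\alpha\le1$.

For part 1, use Example A with $k=\lceil(\alpha+\varepsilon)\log_3n\rceil$. Larger dimensions are obtained by duplicating a coordinate, which changes neither $\delta_m$ nor $\mathrm{TV}_n$.

For part 2, use Example B with $d=\lceil2\log_2n\rceil$. By the central limit theorem, the probability in (8) stays away from zero along any subsequence on which $k/\log^2n$ does. It tends to $1$ if $k/\log^2n\to\infty$. ∎

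## 5. Proof of Theorem 4

Assume the hypotheses of (a). In Steps 1–4, constants in $O(\cdot)$ depend only on $k$. Put
$$\Omega=\{y\in(0,\infty)^k:\ell(y)<1\}\subset(0,1)^k,\qquad D_n(y)=(C^n-G^n)(e^{-Ly/n}).$$
Thus $|D_n|\le\delta$.

### Step 1: negligible terms in (2)

For $j=|J|\ge2$ and $b\ge0$, we claim that
$$\int_0^1\mathbb E_t\big[|\Delta_J|;\,Z_J\ge L-b\big]\,dt=O\big(\delta L^{j-1}(b+\log L)\big).\tag{9}$$

On $\{Z_J\le L-1\}$, (5) gives $|\Delta_J|\le2\delta e^{Z_J}$. By (3) and $L=o(n)$, each unit interval of values of $Z_J$ in this range contributes $O(\delta L^{j-1})$.

On $\{Z_J>L-1\}$, choose $u\ge M_J$ with $F_{t,J}(u)^n=e^{1-L}$, which is possible by continuity. Then (5) gives $n|C_J-G_J|(u)\le1$.

Put $t_*=\min(t,1-t)$. The increments of $C_J$ and $G_J$ from $M_J$ to $u$ both lie in $[0,(F_{t,J}(u)-W_J)/t_*]$. Also $n(F_{t,J}(u)-W_J)\le Z_J-L+1$. Together with (4), this yields
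$$|\Delta_J|\le\min\{kZ_J,\ 1+(Z_J-L+1)/t_*\}.$$

By (3), for $s\ge0$ and large $n$,
$$\mathbb P_t(Z_J\ge L-1+s)=O\big(\delta L^{j-1}(1+s)^{j-1}e^{-s/2}\big).$$
So this range contributes $O(\delta L^{j-1}\min(L,1/t_*))$. Since $\int_0^1\min(L,1/t_*)\,dt=O(\log L)$, (9) follows.

Taking $b=L$ shows that all $J\ne[k]$ together contribute $O(\delta L^{k-1})$ to (2).

### Step 2: the main term

Now take $J=[k]$ and drop the subscript. Rescale the observations to $\xi_i=-(n/L)\log X_i$, and let $\Xi$ be their componentwise minimum. Then $G(M)^n=e^{-L\ell(\Xi)}$.

Fix $0<\varepsilon<1$. If $\ell(\Xi)>1-\varepsilon$, then $W^n\le2\delta^{1-\varepsilon}$, so $Z\ge L-\varepsilon L-1$. By (9), this event contributes $(O(\varepsilon)+o(1))\delta L^k$.

If $\ell(\Xi)\le1-\varepsilon$, every $v$ between $C(M)$ and $G(M)$ satisfies
$$v^n=G(M)^n(1+O(\delta^\varepsilon)),\qquad v=1-o(1).$$
The mean value theorem gives, uniformly on this event,
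$$\Delta\,W^{N-l}=(1+o(1))D_n(\Xi),\qquad1\le l\le k.\tag{10}$$

Split the event according to the number $l$ of blocks of $\sigma$. There are $\binom Nl$ choices of the observations that attain the maxima. Given their values, the other observations lie below $M$ with probability $W^{N-l}$. Each chosen observation has a rescaled coordinate at most $1$, an event of probability at most $kL/n$. By (10), the contribution is
$$O\Big(\delta\binom Nl(kL/n)^l\Big)=O(\delta L^l).$$
Only $l=k$ matters, and then $\sigma$ is the partition $\hat0$ into singletons.

For a measure $\nu$ on $(0,\infty]^k\setminus\{(\infty,\dots,\infty)\}$ and a Borel set $A\subset(0,\infty)^k$, define
$$\lambda_\nu(A)=\nu^{\otimes k}\big\{(\xi_1,\dots,\xi_k):\ \xi_{jj}<\xi_{ij}\text{ for all }i\ne j,\ (\xi_{11},\dots,\xi_{kk})\in A\big\}.$$
Let $\nu_{n,t}$ be $n/L$ times the law of one rescaled observation from $F_t$. Its margins have densities at most $1$. Hence $\lambda_{\nu_{n,t}}$ has a density $f_{n,t}$ with values in $[0,1]$.

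In the term $l=k$, the choices and orderings of the winning observations produce the factor $k!\binom Nk(L/n)^k\sim L^k$. The set $\{1-\varepsilon<\ell<1\}$ has volume at most $k\varepsilon$, by homogeneity. Using (10), letting $n\to\infty$ and then $\varepsilon\to0$, we obtain, uniformly in $h$,
$$\mathbb Eh(\Pi_n)-\mathbb Eh(\Pi_n^G)=c_{[k]}(\hat0)\,L^k\int_0^1\!\!\int_\Omega D_nf_{n,t}\,dy\,dt+o(\delta L^k).\tag{11}$$

### Step 3: the mass of $f_{n,t}$

We show that, for every $t$,
$$\int_\Omega f_{n,t}\,dy\to q/k!.\tag{12}$$

Put $\ell_\nu(y)=\nu\{\xi:\xi\not\ge y\}$. For a cube $[a,b)$ with $b=a+s\mathbf 1$,
$$\prod_j[\ell_\nu(b)-\ell_\nu(b-se_j)]\le\lambda_\nu([a,b))\le\prod_j[\ell_\nu(a+se_j)-\ell_\nu(a)].\tag{13}$$
Indeed, the event defining $\lambda_\nu([a,b))$ requires $\xi_j\ge a$ and $\xi_{jj}<b_j$ for every $j$. It is guaranteed by $\xi_j\ge b-se_j$ and $\xi_{jj}<b_j$ for every $j$.

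For $y\in\Omega$ we have $F_t(e^{-Ly/n})^n\sim e^{-L\ell(y)}$. Hence
$$\ell_{\nu_{n,t}}(y)=\frac nL\big(1-F_t(e^{-Ly/n})\big)\to\ell(y).$$
Any weak-* subsequential limit of $f_{n,t}$ in $L^\infty(\Omega)$ therefore satisfies (13), with $\ell$ in place of $\ell_\nu$, on every cube whose closure lies in $\Omega$.

The Lipschitz function $\ell$ is differentiable almost everywhere. Dividing (13) by $s^k$ and applying Lebesgue differentiation identifies the limit as $f=\prod_j\partial_j\ell$. By weak-* compactness, $\int_\Omega f_{n,t}\to\int_\Omega f$.

Next let $\nu$ be the intensity of the Poisson points $(1/(\zeta_iY_{ij}))_j$. It has Lebesgue margins and $\ell_\nu=\ell$, so (13) gives $\lambda_\nu=f\,dy$ on $(0,\infty)^k$. The multivariate Mecke formula gives $q=\int e^{-\ell}\,d\lambda_\nu$.

Since $f$ is homogeneous of degree zero, $\lambda_\nu\{\ell<s\}=s^k\int_\Omega f$. Thus $q=k!\int_\Omega f$, proving (12).

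### Step 4: proof of (a)

For $|S|\ge2$, let $\rho_S$ be the partition with block $S$ and all other blocks singletons. Then
$$c_{[k]}(\hat0)=(1-k)h(\hat0)+\sum_{|S|\ge2}(-1)^{|S|}h(\rho_S).$$
The positive coefficients sum to $\kappa$, and all the coefficients sum to zero. Hence $|c_{[k]}(\hat0)|\le\kappa$. Equality holds when $h$ is the indicator of $\{\rho_S:|S|\ge2\text{ even}\}$. When $h$ is the indicator of the one-block partition, $|c_{[k]}(\hat0)|=1$.

Now (1), (11), (12) and $|D_n|\le\delta$ prove (a).

### Step 5: proof of (b)

Write $\partial=\partial_1\cdots\partial_k$. Under $G$, the vector $-\log X$ has density
$$g=(-1)^k\partial e^{-\ell}=e^{-\ell}\sum_\rho\prod_{b\in\rho}(-1)^{|b|-1}\partial_b\ell\ \ge\ e^{-\ell}|\partial\ell|.$$
The sum runs over partitions of $[k]$, and $\partial_b=\prod_{j\in b}\partial_j$. Each factor is nonnegative, because the corresponding signed mixed difference of $\ell$ is the $\nu$-measure of a set.

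Choose $\chi_i\in C_c^\infty(\Omega)$ with $0\le\chi_i\le1-1/i$ and $\chi_i\to1$ pointwise on $\Omega$. Choose $\varepsilon_i>0$ such that $\ell\le1-\varepsilon_i$ on the support of $\chi_i$. For an integer $n=n_i$ to be chosen, put $\delta=n^{-1/2}$, $L=\log(1/\delta)$ and
$$H_i(x)=\frac\delta n\,e^{(n-1)\ell(x)}\chi_i(nx/L).$$
Then $0\le H_i\le1/n$.

Fix $i$ and let $n$ grow; implied constants may now depend on $i$ and $G$. On the support of $H_i$ we have $\|x\|\asymp L/n$. Since $\partial\ell$ is continuous, nonzero and homogeneous of degree $1-k$, the density $g$ is at least a positive multiple of $(n/L)^{k-1}$ there. Differentiating $H_i$ in the variable $y=nx/L$ gives
$$|\partial H_i|=O(n^{k-1}\delta^{\varepsilon_i})=o\big((n/L)^{k-1}\big).$$

We can therefore choose the $n_i$ inductively, with $n_{i+1}\ge n_i^2$, so large that:

- the supports of the $H_i$ are disjoint;
- $|\partial H_i|\le g$;
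- $H_i(x)\le\|x\|/i$.

Define
$$C(e^{-x})=e^{-\ell(x)}+\sum_iH_i(x).$$
This is the survival function of the nonnegative density $g+(-1)^k\sum_i\partial H_i$. Its total mass and margins are unchanged, because each $H_i$ has compact support in $(0,\infty)^k$. So $C$ is a copula.

Moreover, $\sum_iH_i(x)=o(\|x\|)$ as $x\to0$. Hence $C(e^{-x/m})^m\to e^{-\ell(x)}$, and so $\delta_m\to0$.

Now take $n=n_i$, and evaluate $C$ and $G$ at $e^{-x}$ with $x=Ly/n$.

- On the support of $H_i$,
$$C^n-G^n=G^n\Big[\Big(1+\frac{\delta\chi_i(y)}{nG^n}\Big)^n-1\Big]=\delta\chi_i(y)\big(1+O(\delta^{\varepsilon_i})\big).$$
- On the earlier supports, $C,G\le e^{-\|x\|_\infty}$ are bounded away from $1$. So $C^n-G^n$ is exponentially small in $n$.
- On the later supports, $|C^n-G^n|\le n_i/n_{i+1}\le\delta^2$.
- Elsewhere $C=G$.

The inductive choice can thus also ensure $\sup_y|D_n(y)/\delta-\chi_i(y)|\le1/i$ at $n=n_i$. Along this subsequence, $\delta_n\le\delta$, $\delta_n\sim\delta$, and $D_n/\delta\to1$ in $L^1(\Omega)$.

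Since $0\le f_{n,t}\le1$ and $1/n=\delta^2$, equations (1), (11) and (12) give
$$\mathbb Eh(\Pi_n)-\mathbb Eh(\Pi)=\Big(c_{[k]}(\hat0)\frac q{k!}+o(1)\Big)\delta L^k.$$
The two choices of $h$ in Step 4, together with (a), prove (b). ∎
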